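\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\e{{\rm e}}
\def\ii{{\rm i}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}

\title{Discrete holomorphicity and the adsorption of critical interfaces\\ in the dilute $O(n)$ loop model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact point at which an interface of the critical $O(n)$ loop model on the honeycomb lattice adsorbs onto a wall. For $1\le n<2$, an interface gaining a factor $y$ at each contact is desorbed for $y<1+\sqrt{2-n}$ and adsorbed for $y>1+\sqrt{2-n}$. For the critical Ising model the threshold is $2$. In a wedge of angle $\pi/3$ we obtain the whole distribution of the number of contacts, which is exactly geometric, both in this range of $n$ and for self-avoiding walks. The threshold is the value given by the integrable anisotropic boundary weights when the weight of a boundary loop is zero. The proof uses the discretely holomorphic observable associated with these weights.
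\end{abstract}

\section{Introduction}

Integrability predicts the critical points of many two-dimensional lattice models, and discrete holomorphicity is one of the few tools that can turn such a prediction into a proof. The best known example is the connective constant of the honeycomb lattice. It was predicted by Nienhuis~\cite{Nienhuis} and established by Duminil-Copin and Smirnov~\cite{DCS} with a parafermionic observable. The observable exists for general loop weight~\cite{Smirnov}, and Duminil-Copin, Glazman, Peled and Spinka~\cite{DGPS} used it to show that the $O(n)$ model with $1\le n\le2$ has macroscopic loops at Nienhuis' point.

Boundary critical points are predicted by the reflection equation. Batchelor and Yung~\cite{BY} found in this way that, when every loop is attracted to the wall, the transition should occur at surface fugacity $1+2/\sqrt{2-n}$. Beaton, Bousquet-M\'elou, de Gier, Duminil-Copin and Guttmann~\cite{BBDDG} proved the case $n=0$, which is the self-avoiding walk. Their theorem was extended to another orientation of the wall in~\cite{Beaton} and to Yang--Baxter weights in~\cite{GM}.

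Dubail, Jacobsen and Saleur~\cite{DJSa,DJSb} considered two types of boundary loops, of weights $n_1$ and $n-n_1$, with separate surface fugacities. They predicted an anisotropic special transition at
\be
 y_{1,2}=1+\frac{\sqrt{2-n}}2\pm\frac{n_1-\frac n2+\sqrt{1-n_1(n-n_1)}}{\sqrt{2-n}},
\label{DJS}
\ee
see~\cite[eq.~(6)]{DJSa}. Following work of Ikhlef~\cite{Ikhlef} on diagonal boundaries, de Gier, Lee and Rasmussen~\cite{GLR} recovered the corresponding integrable weights from discrete holomorphicity. Their observable carries an extra factor recording the direction of the last passage of the defect through the boundary. They suggested that it might serve to locate critical points rigorously.

Here we carry this out at $n_1=0$, where (\ref{DJS}) gives $y_1=1+\sqrt{2-n}$ and $y_2=1$. Closed loops then feel no attraction, and only an open path is rewarded for its contacts. This is the pinning problem for a single interface in the unmodified critical model. We prove that $1+\sqrt{2-n}$ is its critical point for all $1\le n<2$. The same number is shown to govern the exponential tail of the number of contacts of a boundary loop.

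To our knowledge these results are new for every $n$ in this range, including the Ising model. They differ from the classical wetting transition~\cite{Abraham}, which takes place below the critical temperature and is driven by a local boundary coupling. Probabilities of a fixed number of boundary visits have been studied in the scaling limit~\cite{JJK}, but the threshold depends on the lattice and involves arbitrarily many visits.

The main step is a choice of geometry. If the defect starts at a corner of an equilateral triangle, one side of the triangle drops out of the contour integral. What remains is a recursion for the number of contacts, with an error term that we show to vanish.

Section~\ref{SecModel} defines the model and states the results. Section~\ref{SecDH} derives the exact identity, and Section~\ref{SecLaw} deduces the geometric distribution. Section~\ref{SecAds} shows that its singularity is the adsorption transition. Section~\ref{SecConcl} lists what remains open, and two crossing estimates are proved in Appendix~\ref{AppBlock}.

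\section{The loop model with an attractive wall}
\label{SecModel}

\subsection{Loops, defects and contacts}

Throughout, $0\le n<2$. We write $n=-2\cos4\lambda$ with $\frac\pi8\le\lambda<\frac\pi4$, and set
\[
 \eta=2\cos2\lambda=\sqrt{2-n},\qquad x=\frac1{2\cos\lambda}=\frac1{\sqrt{2+\eta}},\qquad y_c=1+\eta .
\]
The points of the triangular lattice $\mathbb Z+\e^{\ii\pi/3}\mathbb Z$ are called \emph{sites}. Its triangles are the vertices of the honeycomb lattice. A path or loop visits each triangle at most once, entering and leaving through the midpoints of two edges. For a finite set $\Omega$ of triangles,
\[
 Z(\Omega)=\sum_\omega x^{|\omega|}n^{\ell(\omega)},
\]
where $\omega$ runs over collections of disjoint loops in $\Omega$, $|\omega|$ counts the triangles visited, and $\ell(\omega)$ counts the loops.

Let $\Delta_L$ be the equilateral domain with corners $0$, $L$ and $L\e^{\ii\pi/3}$. Its side $[0,L]$ is the \emph{wall}. The other side through $0$ is the \emph{left side}, and the third is the \emph{far side}. For $0\le j<L$, the wall triangle $T_j$ has corners $j$, $j+1$ and $t_j=j+\e^{\ii\pi/3}$. We call $t_j$ its \emph{tip}, and write $b_j=j+\frac12$ for its mid-edge on the wall.

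A \emph{defect} $\gamma$ is a path in $\Delta_L$ starting at the mid-edge $a=\frac12\e^{\ii\pi/3}$. Its weight in the presence of the loops is
\[
 w_L(\gamma)=x^{|\gamma|}\,\frac{Z(\Delta_L\setminus\gamma)}{Z(\Delta_L)}.
\]
We call $j$ a \emph{contact} of $\gamma$ if $\gamma$ passes through $T_j$ using its two slanted edges. A final step to $b_j$ is therefore not a contact. The set of contacts is $\cC(\gamma)$, and $N(\gamma)=|\cC(\gamma)|$. We put
\[
 G_L(v)=\sum_{\gamma\to b_v}w_L(\gamma),\qquad
 \cB_L(y)=\sum_{\gamma\to\text{wall}}w_L(\gamma)\,y^{N(\gamma)},\qquad
 \cE_L(y)=\sum_{\gamma\to\text{far side}}w_L(\gamma)\,y^{N(\gamma)}.
\]
Finally, $\PP_{L,v}$ is the probability measure $w_L/G_L(v)$ on defects ending at $b_v$, and $\EE_{L,v}$ is its expectation.

\subsection{Results}

As $L\to\infty$, the domain becomes a wedge of angle $\pi/3$.

\begin{theorem}\label{ThmLaw}
Let $n=0$ or $1\le n<2$. The limit $w(\gamma)=\lim_L w_L(\gamma)$ exists for every finite defect, and
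\[
 \sum_{\gamma\to\text{\rm wall},\ N(\gamma)=k}w(\gamma)=x\,y_c^{-k},\qquad k=0,1,2,\dots
\]
\end{theorem}

Thus the number of contacts of a defect with a free endpoint on the wall is exactly geometric. The next theorem concerns the interface joining the two ends of the wall, whose law is $\PP_{L,L-1}$.

\begin{theorem}\label{ThmAds}
Let $1\le n<2$. As $L\to\infty$,
\[
 \log\EE_{L,L-1}\big[y^N\big]\ \
 \begin{cases}
 =o(\log L),&1\le y<y_c,\\
 =o(L),&y=y_c,\\
 \ge c(y)L\ \text{ with }c(y)>0,\quad&y>y_c.
 \end{cases}
\]
\end{theorem}

The left-hand side is convex in $\log y$. It follows that the interface weighted by $y^N$ has on average $o(\log L)$ contacts for $1\le y<y_c$, and a positive density of contacts for $y>y_c$.

The last result involves no defect. Consider the loop model in the upper half-plane, obtained as the limit of boxes with empty boundary conditions. Let $N_0$ be the number of wall triangles visited by the loop through $T_0$, with $N_0=0$ if there is no such loop.

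\begin{theorem}\label{ThmLoop}
Let $1\le n<2$. Then $\displaystyle\limsup_{k\to\infty}\PP(N_0\ge k)^{1/k}=1/y_c$.
\end{theorem}

At $n=1$ the loops are the domain walls of the critical Ising model on the triangular lattice, and $y_c=2$.

\section{Discrete holomorphicity with marked contacts}
\label{SecDH}

For a set $S\subset\{0,\dots,L-1\}$, let $B_L^v(S)$ be the total weight of the defects that end at $b_v$ and satisfy $S\subset\cC(\gamma)$. Put $B_L(S)=\sum_vB_L^v(S)$. Let $E_L(S)$ be the corresponding weight of defects ending on the far side.

\begin{proposition}\label{PropId}
For $0\le n<2$ and every non-empty $S$,
\be
 \eta\,B_L(S)+E_L(S)=\sum_{j\in S}B_L^j(S\setminus\{j\}).
\label{setid}
\ee
Consequently
\be
 (y_c-y)\,\cB_L(y)+\cE_L(y)=x\,y_c.
\label{genid}
\ee
\end{proposition}

The proof occupies the rest of this section. It follows the grouping of configurations in~\cite{Smirnov,DCS}.

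\subsection{The observable}

The \emph{winding index} $m$ of a defect equals $1$ at $a$. It increases by one at each left turn and decreases by one at each right turn. The defect then points in the direction $-\frac\pi2+m\frac\pi3$. For a defect ending on the boundary, $m$ is determined by the endpoint:
\be
 m=0\ \text{ on the wall},\qquad m=2\ \text{ on the far side},\qquad m=4\ \text{ on the left side}.
\label{wind}
\ee
A defect entering a wall triangle for the first time could be continued to the wall, so it has $m=\pm1$. A contact therefore takes $m$ from $1$ to $2$ (\emph{eastwards}), or from $-1$ to $-2$ (\emph{westwards}).

Fix a non-empty set $S$. If $S\subset\cC(\gamma)$, let $\epsilon=+1$ or $-1$ according as the last visited contact belonging to $S$ is eastwards or westwards. Define
\[
 \chi(\gamma)=\begin{cases}\sin\big((4-\epsilon m)\lambda\big),&S\subset\cC(\gamma),\\0,&\text{otherwise},\end{cases}
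\]
where $m$ is the final winding index. In the first case $\chi=\Re(q\,\e^{\ii m\lambda})$, where $q=\ii\e^{-4\ii\lambda}$ if $\epsilon=+1$ and $q$ is the conjugate value if $\epsilon=-1$. Up to normalisation and orientation, this is the factor $q_1$ of~\cite{GLR} at $n_1=0$.

For a triangle $T$, let ${\rm In}(T)$ be the sum of $w_L\chi$ over defects that end at a mid-edge of $T$ and point into $T$. Let ${\rm Out}(T)$ be the same sum over defects whose last triangle is $T$. A defect ending at an interior mid-edge appears once in each kind of sum, and the empty defect has $\chi=0$. Hence
\be
 \sum_T\big({\rm Out}(T)-{\rm In}(T)\big)=\sum_{\gamma\to\partial\Delta_L}w_L(\gamma)\chi(\gamma).
\label{div}
\ee

\subsection{Local configurations}

Let $\gamma$ point into a triangle $T$ that it has not visited, with winding index $m$. Split $Z(\Delta_L\setminus\gamma)$ according to whether a loop visits $T$.

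\emph{Suppose that a loop $\ell$ visits $T$.} Then $T$ is not a wall triangle, since all three of its edges are used. Group this term with the two defects that follow $\gamma$, go round $\ell$, and end pointing into $T$. Every defect pointing into a triangle it has already visited arises once in this way. The three configurations occupy the same triangles, and the first has an extra factor $n$. Since $\gamma$ starts on the boundary, it lies outside $\ell$. The counterclockwise and clockwise defects therefore have indices $m+4$ and $m-4$.

If $\ell$ visits no $T_j$ with $j\in S$, the contribution of the group to ${\rm In}(T)$ is proportional to $(n+2\cos4\lambda)\chi(\gamma)=0$.

If $\ell$ does visit such a triangle, then $\chi(\gamma)=0$. The two longer defects have the same contacts. The counterclockwise one passes the contacts on $\ell$ eastwards, and the clockwise one passes them westwards. Their values of $\chi$ are either both zero, or are $-\sin m\lambda$ and $\sin m\lambda$. The group again contributes zero.

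\emph{Suppose that no loop visits $T$.} Compare this term of ${\rm In}(T)$ with the two one-step extensions of $\gamma$. These extensions account for all of ${\rm Out}(T)$. Unless $T=T_j$ with $j\in S$, the terms cancel because $2x\cos\lambda=1$.

If $T=T_j$ with $j\in S$, then $\chi$ vanishes on $\gamma$ and on its extension to $b_j$. The other extension makes a contact at $j$ and has $\epsilon m=2$. It has the same weight as the extension to $b_j$, and it has $\chi=\sin2\lambda$ if $S\setminus\{j\}\subset\cC(\gamma)$. The left-hand side of (\ref{div}) is thus
\[
 \sin2\lambda\sum_{j\in S}B_L^j(S\setminus\{j\}).
\]

\subsection{Boundary terms}

A defect ending on the far side or the left side has the wall on its right, so all its contacts are eastwards. By (\ref{wind}), a defect with $S\subset\cC(\gamma)$ has $\chi=\sin4\lambda$ on the wall, $\chi=\sin2\lambda$ on the far side, and $\chi=0$ on the left side. Dividing (\ref{div}) by $\sin2\lambda$ gives (\ref{setid}).

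No loop visits $T_0$, so $G_L(0)=x$. Every other defect ending on the wall or the far side has a contact at $0$. The case $S=\{0\}$ therefore reads
\be
 \eta\sum_{v=1}^{L-1}G_L(v)+\cE_L(1)=x,
\label{plain}
\ee
or $\eta\cB_L(1)+\cE_L(1)=xy_c$. Now multiply (\ref{setid}) by $(y-1)^{|S|}$ and sum over non-empty $S$. This gives
\[
 \eta\big(\cB_L(y)-\cB_L(1)\big)+\cE_L(y)-\cE_L(1)=(y-1)\cB_L(y),
\]
and (\ref{genid}) follows.\hfill$\square$

\medskip
In particular, for all $0\le n<2$ and all $L$,
\be
 \cB_L(y)\le\frac{x\,y_c}{y_c-y},\qquad 1\le y<y_c.
\label{upper}
\ee

\section{The distribution of contacts}
\label{SecLaw}

To prove Theorem~\ref{ThmLaw} we must show that $\cE_L(1)\to0$. From now on $1\le n<2$, except where the case $n=0$ is mentioned. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{The spin representation}

Colour the sites black or white, and regard loops as domain walls. For a finite set $D$ of sites and a colouring $\tau$ of the whole lattice, let $\mu_D^\tau$ be the measure on colourings agreeing with $\tau$ outside $D$ with weights $n^kx^e$. Here $k$ counts the monochromatic clusters meeting $D$ or its neighbours, and $e$ counts the bichromatic edges meeting $D$. We order colourings by their sets of black sites.

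Conditioning on the colours of some sites gives a measure of the same form. Every site of $D$ has conditional probability at least $c$ of taking either colour. We also use the following three facts, and their versions with the colours exchanged.

\begin{itemize}
\item[(P1)] \cite[Theorem 4 and Proposition 8]{DGPS}. The measure $\mu_D^\tau$ satisfies the FKG inequality and is stochastically increasing in $\tau$. Moreover, if $\Phi(A)=x^{|\omega|}n^{\ell(\omega)}$ is the weight of the domain walls $\omega$ of a finite black set $A$, then $\Phi(A\cup B)\Phi(A\cap B)\ge\Phi(A)\Phi(B)$.
\item[(P2)] The law of the colours in $D$ depends on $\tau$ only through the colours of the neighbours of $D$ and their monochromatic connections outside $D$. This is immediate from the definition.
\item[(P3)] \cite[Theorems 1 and 5, and the box-crossing bound following the latter]{DGPS}. Let $r\ge10$, and let $Q$ be a rectangle with horizontal and vertical sides of lengths in $[r,\kappa r]$. Suppose that every site within distance $r$ of $Q$ belongs to $D$ or is black in $\tau$. Then a black path crosses $Q$ in a prescribed direction with probability at least $c(\kappa)>0$.
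\end{itemize}
In~\cite{DGPS}, (P3) is stated for lattice parallelograms whose neighbourhood lies in $D$. Rectangles are obtained by concatenating crossings, and fixed black sites are allowed by (P1).

To represent $\PP_{L,v}$, take for $D$ the interior sites of $\Delta_L$. Colour black the sites in the square $[0,v]\times[-v,0]$, and colour all other sites outside $D$ white. The defect is the domain wall separating the black boundary arc $\{0,\dots,v\}$ from the white one. An index $j>v$ is a contact exactly when $t_j$ is joined to the black arc by a black path. An index $j<v$ is a contact exactly when $t_j$ is joined to the white arc by a white path.

\subsection{The far side}

\begin{lemma}\label{LemFar}
For $0\le v<L$ we have $G_L(v)\le G_{L+1}(v)$. For $L\ge2$,
\[
 \cE_L(1)\le2\sum_{v=\lfloor L/2\rfloor}^{L-1}G_L(v).
\]
\end{lemma}

\begin{proof}
For two boundary mid-edges $p$ and $q$, define $G_L(p,q)$ like $G_L(v)$, using paths from $p$ to $q$. Let $J$ be an arc of boundary sites lying between $p$ and $q$. Summing over sets $A$ of interior sites gives
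\[
 \Phi_L^J:=\sum_A\Phi(J\cup A)=n\,x^{m(J)}Z(\Delta_L)\,G_L(p,q),
\]
where $m(J)$ is the number of triangles outside $\Delta_L$ that touch $J$. Also $\Phi_L^\emptyset=Z(\Delta_L)$.

By (P1) and the four functions theorem~\cite{AD}, $\Phi_{L+1}^J\Phi_L^\emptyset\ge\Phi_L^J\Phi_{L+1}^\emptyset$ for $J=\{0,\dots,v\}$. The value of $m(J)$ is the same in both domains, so this is the first claim.

Next let $p_1,p_2,p_3,p_4$ be boundary mid-edges in cyclic order, and let $J_i$ be the arc between $p_i$ and $p_{i+1}$. The same theorem gives
\[
 \Phi_L^{J_2}\,\Phi_L^{J_1\cup J_2\cup J_3}\ge\Phi_L^{J_1\cup J_2}\,\Phi_L^{J_2\cup J_3}.
\]
No outside triangle touches both $J_1$ and $J_3$, so the powers of $x$ cancel. Hence
\[
 G_L(p_2,p_3)\,G_L(p_1,p_4)\ge G_L(p_1,p_3)\,G_L(p_2,p_4).
\]
Denote by $*$ the reflection of $\Delta_L$ exchanging the wall and the far side, and take $(p_1,p_2,p_3,p_4)=(a^*,a,b_v,b_v^*)$. By symmetry both sides are squares, and
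\[
 G_L(a,b_v)\ge G_L(a,b_v^*).
\]
This is an analogue of the inequality of Messager and Miracle-Sol\'e~\cite{MMS}.

The points $b_v^*$ with $v\ge\lfloor L/2\rfloor$ cover the lower half of the far side. The two halves carry equal weight, by reflection in the bisector through $0$. This proves the second claim.
\end{proof}

Put $G(v)=\lim_LG_L(v)$ and $H(R)=\sum_{v\ge R}G(v)$. By (\ref{plain}), $\eta H(1)\le x$. Using (\ref{plain}) again, together with Lemma~\ref{LemFar}, we find
\[
 \eta H(L)\le\cE_L(1)\le2\big(H(\lfloor L/2\rfloor)-H(L)\big).
\]
Thus $H(L)\le\frac2{2+\eta}H(\lfloor L/2\rfloor)$, and
\be
 H(L)+\cE_L(1)\le CL^{-c}.
\label{tail}
\ee

\subsection{Proof of Theorem~\ref{ThmLaw}}

Let $\beta_{L,k}$ and $e_{L,k}$ be the coefficients of $y^k$ in $\cB_L$ and $\cE_L$, with $\beta_{L,-1}=0$. By (\ref{genid}),
\[
 y_c\,\beta_{L,k}=\beta_{L,k-1}-e_{L,k}+x\,y_c\,\delta_{k,0}.
\]
Since $0\le e_{L,k}\le\cE_L(1)\to0$, induction gives $\beta_{L,k}\to x\,y_c^{-k}$.

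It remains to take the limit inside the sum. The ratio $w_L(\gamma)/x^{|\gamma|}$ is the probability, with white boundary conditions, that no loop meets $\gamma$. This is a local event, and the measures increase with $L$ by (P1), so $w(\gamma)$ exists.

Fix $v$. By (P3), each dyadic annulus about $0$ of radius much larger than $v$ contains a white circuit with conditional probability at least $c$. Such a circuit encloses the defect. The measures $\PP_{L,v}$ are therefore tight in $L$, and $\sum_{\gamma\to b_v}|w_L(\gamma)-w(\gamma)|\to0$. Since $G_L\le G$ and $G$ is summable, the same holds after summing over $v$. This proves the theorem for $1\le n<2$.

For $n=0$ we have $w_L(\gamma)=x^{|\gamma|}$, and the sums converge monotonically. Removing $T_0$ from a defect ending on the far side leaves a bridge across a strip of $L-1$ rows. The critical weight of such bridges tends to zero~\cite{BBDDG}; its order $L^{-1/4}$ has recently been obtained in~\cite{OpenAI}. Hence $\cE_L(1)\to0$, and the same induction applies.\hfill$\square$

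\section{The adsorption transition}
\label{SecAds}

Theorem~\ref{ThmLaw} places a singularity at $y_c$ in one particular geometry. We now characterise $y_c$ by a local criterion, which can then be applied in other geometries.

\subsection{Blocks}

A \emph{block} is a pair $(I,\rho)$, where $I$ is a bounded real interval and $\rho\ge100$. It is a \emph{$\Lambda$-block} if $|I|\le\Lambda\rho$. Let $R(I,\rho)$ be the set of sites $z$ with ${\rm dist}(\Re z,I)\le\rho$ and $0<\Im z\le\rho$. Let $\nu=\nu_{I,\rho}$ be the measure on $R(I,3\rho)$ with all other sites white.

Among the tips with real part in $I$, let $X=X_{I,\rho}$ count those joined by a black path in $R(I,\rho)$ to its top, left or right side. Let $X^\uparrow$ count those joined by a black path in $R(I,\rho)$ to a site of height at least $3\rho/4$. Both variables are increasing. The following lemma is proved in Appendix~\ref{AppBlock}.

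\begin{lemma}\label{LemBlock}
The following hold for $\Lambda$-blocks, with constants depending only on $n$ and $\Lambda$.
\begin{itemize}
\item[\rm(a)] For every non-decreasing $g\ge0$, we have $\nu[g(X^\uparrow)]\ge c\,\nu[g(X)]$.
\item[\rm(b)] Suppose that $\tau$ is white at all sites with $\Im z\le0$ within distance $4\rho$ of $I$. Then
\[
 \mu^\tau_{R(I,3\rho)}[y^X]\le1+C\big(\nu[y^X]-1\big),\qquad y\ge1.
\]
\end{itemize}
\end{lemma}

We call a fugacity $y\ge1$ \emph{bounded} if, for every $\Lambda$, the supremum of $\nu[y^X]$ over all $\Lambda$-blocks is finite. Our aim is the following.

\begin{proposition}\label{PropCrit}
Every $y\in[1,y_c)$ is bounded, and no $y>y_c$ is bounded.
\end{proposition}

\subsection{Unbounded fugacities}

\begin{lemma}\label{LemChain}
Suppose that $y$ is not bounded. Then there are $\rho$, an integer $\ell$ and $c>0$ with the following property. Let $k$ and $m\ge1$ be integers, and let $D$ contain the sites of $[k-4\rho,k+m\ell+4\rho]\times(0,3\rho]$. Let $X^*$ count the $j\in[k,k+m\ell)$ for which a black path joins $t_j$ to $t_k$. Then $\mu_D^\tau[y^{X^*}]\ge c\,2^m$ for every $\tau$.
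\end{lemma}

\begin{proof}
Take $\Lambda$ for which the supremum is infinite, and a $\Lambda$-block $(I,\rho)$ to be chosen below. Put $\ell=\lceil\Lambda\rho\rceil+2$, and translate $I$ by an integer so that $I\subset(0,\ell)$. Let $X_i^\uparrow$ refer to the translate $I+k+i\ell$, for $0\le i<m$.

By (P3) and FKG, the rectangle $[k-2\rho,k+m\ell+2\rho]\times[\rho/2,2\rho/3]$ has a horizontal black crossing with probability at least $c_1^m$. Here $c_1$ depends only on $n$ and $\Lambda$. With probability at least $c(\rho)$, a fixed column of sites from $t_k$ to height $\rho$ is black. When both events occur, $X^*\ge\sum_iX_i^\uparrow$. Therefore (P1) and Lemma~\ref{LemBlock}(a) give
\[
 \mu_D^\tau[y^{X^*}]\ge c(\rho)\big(c_1\,\nu[y^{X^\uparrow}]\big)^m\ge c(\rho)\big(c_1c_2\,\nu[y^X]\big)^m,
\]
where $c_2$ also depends only on $n$ and $\Lambda$. Choose the block so that the last bracket is at least $2$.
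\end{proof}

This proves the first half of Proposition~\ref{PropCrit}. Indeed, suppose that $y$ is not bounded, and apply the lemma to $\PP_{L,v}$ with $k=v=\lceil10\rho\rceil$. The tip $t_v$ is adjacent to the black arc, so $N\ge X^*-1$. For every $m$ and all large $L$,
\[
 \cB_L(y)\ge G_L(v)\,\EE_{L,v}[y^N]\ge c\,G_{v+1}(v)\,2^m.
\]
By (\ref{upper}), this forces $y\ge y_c$.

\subsection{Bounded fugacities}

We first show that, without a reward, large clusters rarely touch the wall. This is where the exact identity is used a second time.

\begin{lemma}\label{LemTouch}
For fixed $\Lambda$, we have $\nu_{I,\rho}[X\ge1]\to0$ as $\rho\to\infty$, uniformly over $\Lambda$-blocks.
\end{lemma}

\begin{proof}
For an integer $r$, let $\pi_r$ be the measure on the sites of $[-r,r]\times(0,r]$ whose exterior is black exactly on $[-r,0]\times[-r,0]$. For $1\le d<r$, let $p_r(d)$ be the probability that a black path joins $t_d$ to the black exterior. For $v\ge3r$ and $L$ large, (P1) gives
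\[
 \PP_{L,v}(v\pm d\in\cC)\ge p_r(d).
\]
For the minus sign, reflect in the line $\Re z=v+\frac12$ and exchange the colours.

The case $S=\{u\}$ of (\ref{setid}) gives
\be
 \eta\sum_vG_L(v)\,\PP_{L,v}(u\in\cC)\le G_L(u).
\label{super}
\ee
Divide by $G_L(u)$ and sum over $u$ in an interval $J\subset[3r,\infty)$ of $K>r$ integers, keeping only the terms with $v\in J$. Since $G_L(v)/G_L(u)+G_L(u)/G_L(v)\ge2$, we obtain $2\eta\sum_{d<r}(K-d)\,p_r(d)\le K$. Letting $K\to\infty$ yields
\be
 \sum_{d=1}^{r-1}p_r(d)\le\frac1{2\eta}\qquad\text{for all }r.
\label{psum}
\ee

Suppose that the lemma fails. Then there are $\varepsilon>0$ and $\Lambda$-blocks $(I_i,\rho_i)$ with $\nu[X\ge1]\ge\varepsilon$ and $\rho_{i+1}\ge(\Lambda+10)\rho_i$. After integer translations, $I_i\subset[4\rho_i,(\Lambda+5)\rho_i]$, so the intervals are disjoint. For large $r$, consider under $\pi_r$ the three increasing events:
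\begin{itemize}
\item $X^\uparrow_{I_i,\rho_i}\ge1$;
\item a horizontal black crossing of $[-2\rho_i,(\Lambda+7)\rho_i]\times[\rho_i/2,2\rho_i/3]$;
\item a vertical black crossing of $[-\rho_i,-\rho_i/2]\times[-\rho_i/4,\rho_i]$.
\end{itemize}
By (P1), (P3) and Lemma~\ref{LemBlock}(a), they occur together with probability at least $c\varepsilon$. They then join a tip over $I_i$ to the black exterior. Each $I_i$ thus contributes at least $c\varepsilon$ to the sum in (\ref{psum}) once $r$ is large. Taking enough intervals gives a contradiction.
\end{proof}

\begin{lemma}\label{LemScales}
Let $y$ be bounded, let $1\le y'<y$, and let $\varepsilon>0$. There is a constant $C$ such that
\[
 \EE_{L,v}\big[y'^{\,|\cC\cap[0,R]|}\big]\le CR^\varepsilon
\]
whenever $1\le v\le R$ and $L\ge10R$, and also when $v=R=L-1$. The same bound holds in the box $[-r,r]\times(0,r]$ with white exterior and $r\ge10R$, if $|\cC\cap[0,R]|$ is replaced by the number of tips $t_j$ with $|j|\le R$ in the black cluster of $t_0$.
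\end{lemma}

\begin{proof}
Choose an integer $K\ge2$ such that $z=y'^{\,K/(K-1)}<y$. We shall cover the wall by separated blocks in $K$ different ways.

Put $V=v+\frac12$. For $\xi>0$, let $d(\xi)$ be the distance from $\xi$ to $\{0,V\}$, and let
\[
 \varphi(\xi)=\log_2\frac\xi{V-\xi}\quad(\xi<V),\qquad\quad\varphi(\xi)=\log_2(\xi-V)\quad(\xi>V).
\]
On both ranges $1\le d(\xi)\varphi'(\xi)\ln2\le2$. In particular, $d$ changes by a factor of at most $2$ when $\varphi$ changes by $1$.

For $\sigma\in\{0,\dots,K-1\}$, the intervals of \emph{phase} $\sigma$ are the preimages under $\varphi$, in either range, of
\[
 \Big[k+\frac{\sigma+1}K,\ k+1+\frac\sigma K\Big),\qquad k\in\mathbb Z.
\]
Every positive $\xi\ne V$ is covered in exactly $K-1$ phases. For such an interval $I$, put $d_I=\inf_Id$ and $\rho_I=d_I/(100K)$. Then $|I|\le2d_I=200K\rho_I$, and the gap on each side of $I$ has length at least $d_I/(6K)$.

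Keep only the intervals that meet $[0,R+1]$ and have $\rho_I\ge\rho_1$, where $\rho_1\ge100$ is chosen below. There are at most $C_0\log(R+1)$ of them in each phase, with $C_0$ absolute. Their boxes $R(I,3\rho_I)$ are disjoint and lie in the interior of $\Delta_L$. The fixed sites within distance $4\rho_I$ of $I$ all have the same colour. The intervals with $\rho_I<\rho_1$ lie below a bounded number of tips, the bound depending only on $K$ and $\rho_1$.

A contact over a retained interval $I$ has its tip joined to a boundary arc lying outside $R(I,\rho_I)$. It is therefore counted by $X_{I,\rho_I}$, with the colours exchanged if $I$ is to the left of $V$. With $\theta=\log z/\log y<1$, H\"older's inequality gives
\[
 \nu[z^X]-1\le\nu[y^X]^\theta\,\nu[X\ge1]^{1-\theta}.
\]
The first factor is bounded and the second tends to zero by Lemma~\ref{LemTouch}. Given $\delta>0$, Lemma~\ref{LemBlock}(b) thus lets us choose $\rho_1$ so that $z^X$ has conditional expectation at most $1+\delta$ in each retained block, whatever the colours outside its box.

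Let $N_\sigma$ count the contacts in $[0,R]$ that are covered in phase $\sigma$. Conditioning on one box at a time gives
\[
 \EE_{L,v}[z^{N_\sigma}]\le C(1+\delta)^{C_0\log(R+1)}\le C'R^\varepsilon
\]
when $\delta$ is small. Finally, $|\cC\cap[0,R]|=\frac1{K-1}\sum_\sigma N_\sigma$. By convexity, $y'^{\,|\cC\cap[0,R]|}\le\frac1K\sum_\sigma z^{N_\sigma}$, which proves the bound.

In the box with white exterior, take $d(\xi)=|\xi-\frac12|$ and $\varphi=\log_2d$ on each side of $\frac12$. A tip in the cluster of $t_0$ is again counted by the variable $X$ of its block, and the argument is unchanged.
\end{proof}

We can now prove the second half of Proposition~\ref{PropCrit}. Suppose that some $y>y_c$ is bounded, and choose $y_c<y''<y'<y$. Let $\EE$ denote expectation for the normalised weight $w$ on defects ending on the wall of the wedge. For a defect ending at $b_v$, let $M=\max(\{v\}\cup\cC)$.

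By the limit of (\ref{super}), the defects with a contact at $u$ have total weight at most $G(u)/\eta$. Hence (\ref{tail}) gives $\PP(M\ge R)\le CR^{-c}$. Letting $L\to\infty$ in Lemma~\ref{LemScales} and averaging over $v$ gives $\EE[y'^{\,N};M<2R]\le CR^\varepsilon$. With $\theta=\log y''/\log y'<1$, H\"older's inequality now yields
\be
 \EE\big[y''^{\,N};R\le M<2R\big]\le CR^{\,\varepsilon\theta-c(1-\theta)}.
\label{holder}
\ee
For small $\varepsilon$ this is summable over $R=1,2,4,\dots$, so $\EE[y''^{\,N}]<\infty$. As $y''>y_c$, this contradicts Theorem~\ref{ThmLaw}. Proposition~\ref{PropCrit} is proved.

\subsection{Proofs of Theorems~\ref{ThmAds} and~\ref{ThmLoop}}

Let $1\le y<y_c$. Some larger fugacity is bounded, so Lemma~\ref{LemScales} with $v=R=L-1$ gives $1\le\EE_{L,L-1}[y^N]\le L^{o(1)}$. Since $N\le L$, we also have $\EE_{L,L-1}[y_c^N]\le(y_c/y)^LL^{o(1)}$. Letting $y\uparrow y_c$ settles the critical case.

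Let $y>y_c$. Apply Lemma~\ref{LemChain} with the colours exchanged, taking $k=\lceil10\rho\rceil$ and $m=\lfloor(L-2k)/\ell\rfloor$. If $t_1,\dots,t_k$ are white, then $t_k$ is joined to the left side, and every tip counted by $X^*$ is a contact. By FKG, imposing this event costs only a constant factor. Hence $\EE_{L,L-1}[y^N]\ge c\,2^{L/\ell}$, which completes the proof of Theorem~\ref{ThmAds}.

For Theorem~\ref{ThmLoop}, the half-plane measure is the increasing limit of boxes with white exterior, and $N_0$ is the number of tips in the black cluster of $t_0$. If $y>y_c$, Lemma~\ref{LemChain} with $k=0$ gives $\EE[y^{N_0}]\ge c\,2^m$ for every $m$, so this expectation is infinite.

Now let $1\le y<y_c$. Let $M$ be the largest $|j|$ with $t_j$ in the cluster, and $M=0$ if $t_0$ is white. White circuits in dyadic annuli give $\PP(M\ge R)\le CR^{-c}$. The last bound of Lemma~\ref{LemScales} passes to the half-plane, because a black connection is an increasing union of local events. The argument of (\ref{holder}) then gives $\EE[y^{N_0}]<\infty$. Thus $y_c$ is the radius of convergence of $\sum_k\PP(N_0\ge k)y^k$, as claimed.\hfill$\square$

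\section{Conclusion}
\label{SecConcl}

For $1\le n<2$, the integrable boundary weights (\ref{DJS}) at $n_1=0$ mark a true phase transition, namely the adsorption of a critical interface. Discrete holomorphicity gives more than its location: in the wedge it determines the probability of every number of contacts.

Several questions remain. For $0<n<1$ we have the identity (\ref{genid}) and the bound (\ref{upper}), but our proof that $\cE_L(1)\to0$ needs positive association, so we do not obtain sharpness there. At $n=2$ the formula suggests that every $y>1$ adsorbs the interface. This case is not covered, since (\ref{tail}) and (\ref{psum}) both use $\eta>0$.

We have not treated $n_1>0$, where closed loops also feel the wall and the left side no longer drops out of the contour integral. Nor have we determined the order of the transition. Coulomb gas arguments~\cite{DJSa} predict that the contacts at $y_c$ form a fractal set, and a proof would require information beyond the identity used here.

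\appendix
\section{Crossing estimates for a block}
\label{AppBlock}

We prove Lemma~\ref{LemBlock} by the standard method of conditioning on extremal crossings.

\subsection{Turning arms upwards}

Let $X'$ count the tips over $I$ that are joined by a black path in $R(I,\rho)$ either to height at least $3\rho/4$ or to the left side. We show that $\nu[g(X')]\ge c\,\nu[g(X)]$. The same argument on the left then gives $\nu[g(X^\uparrow)]\ge c\,\nu[g(X')]$, and (a) follows.

Let $Q$ be the square formed by the sites of $R(I,\rho)$ with real part at least $\sup I$. A path from a tip over $I$ to the right side contains a horizontal crossing of $Q$. If $Q$ has no such black crossing, then $X\le X'$. Otherwise, let $\Gamma$ be the lowest one. If $\Gamma$ reaches height $3\rho/4$, then every other crossing meets $\Gamma$ or lies above it, and again $X\le X'$.

In the remaining case, let $U$ be the set of sites joined to the top of $Q$ by a path in $Q\setminus\Gamma$. Condition on $\Gamma$ and on the colours in $Q\setminus U$. These colours determine $\Gamma$, so the conditional measure satisfies FKG. Let $A$ be the increasing event that a black path in $U\cup\Gamma$ joins $\Gamma$ to height at least $3\rho/4$. On $A$, every black crossing of $Q$ meets this path, meets $\Gamma$, or itself reaches that height. Thus $X\le X'$ on $A$. If $A$ has conditional probability at least $c$, then FKG gives, conditionally,
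\[
 \nu[g(X')]\ge\nu[g(X)1_A]\ge c\,\nu[g(X)],
\]
and averaging finishes the proof.

To bound the probability of $A$ from below, we may by (P1) make every site outside $Q$ white. The black neighbours of $U$ then lie on $\Gamma$ and are connected. The white neighbours lie above the real axis and are connected outside $Q$. Extend $Q$ downwards to a rectangle $Q'$ reaching height $-\rho$. By (P2), colouring all of $Q'\setminus U$ black does not change the law on $U$.

By (P3), with probability at least $c$ a black path now crosses the middle third of $Q'$ from height $-\rho/4$ to height $4\rho/5$. Its part after the last visit to $Q'\setminus U$ starts on $\Gamma$ and realises $A$.

\subsection{Changing the boundary condition}

Put $F=y^X-1$. This is a non-negative increasing function of the colours in $R(I,\rho)$. Let $W$ be the event that a white path in $R(I,3\rho)\setminus R(I,\rho)$, together with white sites on the real axis, surrounds $R(I,\rho)$.

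The event $W$ is produced by two vertical crossings and one horizontal crossing, in rectangles at distance between $3\rho/2$ and $5\rho/2$ from $I$. The vertical rectangles extend to height $-\rho/2$, where the sites are white by hypothesis. By (P3) and FKG, $W$ has probability at least $c$ conditionally on any colouring of $R(I,\rho)$.

Now condition on the outermost such path and on the colours outside it. By (P2), the enclosed region has the law with white exterior, and by (P1) this law is dominated by $\nu$. Hence
\[
 \mu^\tau_{R(I,3\rho)}[F]\le c^{-1}\mu^\tau_{R(I,3\rho)}[F\,1_W]\le c^{-1}\nu[F],
\]
which is (b).\hfill$\square$

\begin{thebibliography}{99}

\bibitem{Nienhuis} B.~Nienhuis, \textit{Exact critical point and critical exponents of $O(n)$ models in two dimensions}, Phys. Rev. Lett. \textbf{49} (1982) 1062.

\bibitem{DCS} H.~Duminil-Copin and S.~Smirnov, \textit{The connective constant of the honeycomb lattice equals $\sqrt{2+\sqrt2}$}, Ann. Math. \textbf{175} (2012) 1653--1665, arXiv:1007.0575.

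\bibitem{Smirnov} S.~Smirnov, \textit{Discrete complex analysis and probability}, Proc. Int. Congr. Math. (Hyderabad, 2010) 595--621, arXiv:1009.6077.

\bibitem{DGPS} H.~Duminil-Copin, A.~Glazman, R.~Peled and Y.~Spinka, \textit{Macroscopic loops in the loop $O(n)$ model at Nienhuis' critical point}, J. Eur. Math. Soc. \textbf{23} (2021) 315--347, arXiv:1707.09335.

\bibitem{BY} M.T.~Batchelor and C.M.~Yung, \textit{Exact results for the adsorption of a flexible self-avoiding polymer chain in two dimensions}, Phys. Rev. Lett. \textbf{74} (1995) 2026, arXiv:cond-mat/9410082.

\bibitem{BBDDG} N.R.~Beaton, M.~Bousquet-M\'elou, J.~de~Gier, H.~Duminil-Copin and A.J.~Guttmann, \textit{The critical fugacity for surface adsorption of self-avoiding walks on the honeycomb lattice is $1+\sqrt2$}, Commun. Math. Phys. \textbf{326} (2014) 727--754, arXiv:1109.0358.

\bibitem{Beaton} N.R.~Beaton, \textit{The critical surface fugacity of self-avoiding walks on a rotated honeycomb lattice}, J. Phys. A \textbf{47} (2014) 075003, arXiv:1210.0274.

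\bibitem{GM} A.~Glazman and I.~Manolescu, \textit{Self-avoiding walk on $\mathbb Z^2$ with Yang--Baxter weights: universality of critical fugacity and 2-point function}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{56} (2020) 2281--2300.

\bibitem{DJSa} J.~Dubail, J.L.~Jacobsen and H.~Saleur, \textit{Exact solution of the anisotropic special transition in the $O(n)$ model in 2D}, Phys. Rev. Lett. \textbf{103} (2009) 145701, arXiv:0909.2949.

\bibitem{DJSb} J.~Dubail, J.L.~Jacobsen and H.~Saleur, \textit{Conformal boundary conditions in the critical $O(n)$ model and dilute loop models}, Nucl. Phys. \textbf{B827} (2010) 457--502, arXiv:0905.1382.

\bibitem{Ikhlef} Y.~Ikhlef, \textit{Discretely holomorphic parafermions and integrable boundary conditions}, J. Phys. A \textbf{45} (2012) 265001, arXiv:1202.6265.

\bibitem{GLR} J.~de~Gier, A.~Lee and J.~Rasmussen, \textit{Discrete holomorphicity and integrability in loop models with open boundaries}, J. Stat. Mech. (2013) P02029, arXiv:1210.5036.

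\bibitem{Abraham} D.B.~Abraham, \textit{Solvable model with a roughening transition for a planar Ising ferromagnet}, Phys. Rev. Lett. \textbf{44} (1980) 1165.

\bibitem{JJK} N.~Jokela, M.~J\"arvinen and K.~Kyt\"ol\"a, \textit{SLE boundary visits}, arXiv:1311.2297.

\bibitem{AD} R.~Ahlswede and D.E.~Daykin, \textit{An inequality for the weights of two families of sets, their unions and intersections}, Z. Wahrsch. Verw. Gebiete \textbf{43} (1978) 183--185.

\bibitem{MMS} A.~Messager and S.~Miracle-Sol\'e, \textit{Correlation functions and boundary conditions in the Ising ferromagnet}, J. Stat. Phys. \textbf{17} (1977) 245--262.

\bibitem{OpenAI} OpenAI, \textit{Critical strip-crossing mass on the honeycomb lattice}, preprint (2026), github.com/openai/math.

\end{thebibliography}
\end{document}
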